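\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\F{\mathcal{F}}
\def\NN{\mathcal{N}}
\def\PP{\mathcal{P}}
\def\Sim{\mathsf{Sim}}
\def\hol{\mathsf{hol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[On transverse similarity structures]{On transverse similarity structures: a proof by distance functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kourganoff and Flamencourt--Zeghib on foliations of compact manifolds with a transverse similarity structure: such a foliation is Riemannian if it is not transversely flat, or if it is equicontinuous on a non-empty closed saturated set. The invariant metric is given by an explicit infimum followed by one convolution. Neither the holonomy pseudo-group nor Molino's structure theory is needed. We then recall how the classification of the holonomy of closed, non-exact Weyl structures follows.
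\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A foliation has a transverse similarity structure when its local quotients carry Riemannian metrics which match up to constant factors. If all these factors equal $1$, the foliation is Riemannian, and its structure is well understood \cite{Mol}. Kourganoff \cite{Kou} discovered that, on a compact manifold, a foliation with a transverse similarity structure can fail to be Riemannian only if the local quotients are flat. Flamencourt and Zeghib \cite{FZ} gave a second proof, and stated the result together with an equicontinuity criterion. Related work includes that of Tarquini on analytic conformal foliations \cite{Tar1} and that of Zhukova on attractors of Weyl foliations \cite{Zhu}.

Much of the interest of this theorem comes from conformal geometry. Belgun and Moroianu \cite{BM} conjectured that a closed, non-exact Weyl connection on a compact manifold is flat or irreducible. Matveev and Nikolayevsky found a counterexample \cite{MN15} and described the reducible case for analytic structures \cite{MN17}. The theorem on foliations is what allowed Kourganoff to remove analyticity.

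Both proofs just mentioned have two stages. The first shows that the holonomy is equicontinuous everywhere as soon as it is controlled on one leaf. This requires following the domains of long compositions of holonomy maps, which is done in the pseudo-group in \cite{Kou} and by linearizing a Haefliger structure in \cite{FZ}. The second stage turns equicontinuity into a smooth invariant metric. For this, \cite{Kou} quotes a theorem of Tarquini \cite{Tar2}, while \cite{FZ}, following Wolak \cite{Wol}, applies Molino's structure theorem to the transverse frame bundle.

Here we write the metric down. The universal cover carries a bundle-like metric, in general incomplete, which is a multiple $s^2k$ of a metric $k$ of the compact manifold. Let $d$ be its distance, and let $\tau(y)$ be the supremum of $s$ on the leaf of $y$. We prove that if $\tau$ is finite on one leaf, then for small $\epsilon>0$ the function
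\[
\rho(x)=\inf_y\big(d(x,y)+\epsilon\,\tau(y)\big)
\]
is positive and constant on every leaf. Dividing the transverse metric of the cover by $\rho^2$ gives a continuous invariant metric downstairs, and one convolution makes it smooth. The tools are the first variation formula, Dini's theorem, and the fact that a geodesic orthogonal to one leaf of a bundle-like metric is orthogonal to every leaf it meets.

The statements are not new, and several ingredients are borrowed. The use of curvature to bound the holonomy is taken from \cite{Kou,FZ}, and the observation that a one-sided bound on one leaf suffices is Kourganoff's. The comparison of equivariant functions on the universal cover appears in \cite{BM}, and distances to saturated sets appear in \cite{FZ}. Taking a supremum along orbits is the device of Gottschalk and Hedlund \cite{GH}, the infimum above is a Lipschitz envelope as in McShane \cite{McS}, and the smoothing is a variable-radius form of the Riemannian convolution of Greene and Wu \cite{GW}. Our contribution is the argument of Proposition~\ref{Lipschitz}, which replaces the first stage and already yields a metric, so that only an elementary smoothing remains of the second.

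Section~\ref{SectDef} contains the statements. Section~\ref{SectMetric} introduces the bundle-like metric, Section~\ref{SectScale} constructs the invariant metric, and Section~\ref{SectProofs} completes the proof of the main theorem. Section~\ref{SectWeyl}, which is not needed for that proof, derives two consequences along the lines of \cite{Kou,FZ}.

\section{Definitions and results}\label{SectDef}

Throughout, $M$ is a compact connected manifold and $\F$ is a smooth foliation of $M$ of codimension $q\ge1$. A set is \emph{saturated} if it is a union of leaves; the closure of such a set is again saturated. A function is \emph{basic} if it is constant on each leaf, no regularity being implied. A \emph{transverse metric} is a smooth Euclidean metric on $N\F=TM/T\F$. It is \emph{holonomy-invariant} if it is locally pulled back from the local quotients of $\F$, and $\F$ is \emph{Riemannian} if it admits such a metric.

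\subsection{Transverse similarity structures}

\begin{definition}
A (holonomy-invariant) \emph{transverse similarity structure} is given by an open cover $(U_i)$ of $M$ and holonomy-invariant transverse metrics $h_i$ on $U_i$, such that $h_i$ is a locally constant multiple of $h_j$ on $U_i\cap U_j$. It is \emph{flat} if the metrics induced on the local quotients are flat, that is, if it makes $\F$ transversely modelled on $(\Sim(\R^q),\R^q)$.
\end{definition}

Gluing the $h_i$ by a partition of unity gives a transverse metric $g$ on $M$, conformal to each of them. Let $\PP_x$ be the set of paths starting at $x$ and contained in its leaf. For $c\in\PP_x$ ending at $y$, the derivative of the holonomy along $c$ is a linear similarity $\hol_c:(N_x\F,g)\to(N_y\F,g)$, whose ratio we denote by $\|\hol_c\|$. We say that $\F$ is \emph{equicontinuous on} a saturated set $X$ if
\[
\sup_{c\in\PP_x}\|\hol_c\|<\infty\qquad\text{for every }x\in X.
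\]
We require no lower bound and no uniformity in $x$. The main theorem is the following.

\begin{theorem}[\cite{Kou,FZ}]\label{Main}
Let $\F$ be a foliation of a compact connected manifold, with a transverse similarity structure.
\begin{enumerate}
\item If $\F$ is equicontinuous on a non-empty closed saturated set, then $\F$ is Riemannian.
\item If $\F$ is not Riemannian, then the similarity structure is flat, so $\F$ is transversely modelled on $(\Sim(\R^q),\R^q)$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{FZ}, the hypothesis of (1) is expressed by Lipschitz bounds for the holonomy maps at the points of a closed saturated set $X$. These give our hypothesis by differentiation, which is also how they are used there.

One might impose the Lipschitz bounds only between points of $X$. As $\hol_c$ is a similarity, this still bounds $\|\hol_c\|$ at every point which is not isolated in the trace of $X$ on a transversal. Such points form a closed saturated set, and (1) applies if it is non-empty. If it is empty, then $X$ is a finite union of compact leaves and the restricted bounds are vacuous. Nothing can be concluded in that case, as the horizontal foliation of $(\R^2\setminus\{0\})/(x\sim2x)$ shows.
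\end{remark}

\subsection{Locally metric connections and Weyl structures}

A \emph{holonomy-invariant locally metric transverse connection} is a connection on $N\F$ which is locally pulled back from torsion-free connections on the local quotients, and whose restricted holonomy group is relatively compact. Its \emph{flat factor} is the subbundle of vectors fixed by this group. The preimage of the flat factor in $TM$ is tangent to a foliation $\F^0$.

\begin{theorem}[\cite{FZ}]\label{LocMetric}
If $\F$ has a holonomy-invariant locally metric transverse connection, then $\F^0$ is Riemannian. In particular, $\F$ is Riemannian if the flat factor is zero.
\end{theorem}

A \emph{closed Weyl structure} on $M$ amounts to a Riemannian metric $h$ on the universal cover $\tilde M$, defined up to a constant, for which $\pi_1(M)$ acts by similarities. It is \emph{non-exact} if these are not all isometries.

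\begin{theorem}[\cite{Kou}]\label{Weyl}
For a closed, non-exact Weyl structure on a compact connected manifold, $(\tilde M,h)$ is flat, or irreducible, or isometric to $\R^n\times N$ with $n\ge1$ and $N$ irreducible, non-flat and incomplete.
\end{theorem}

\section{Construction of a bundle-like metric}\label{SectMetric}

We fix a transverse similarity structure and lift everything to $\tilde M$, keeping the same notation. Until the end of Section~\ref{SectProofs}, leaves are those of $\tilde M$, and $L_x$ is the leaf of $x$.

\subsection{The scale function}

Since $\tilde M$ is simply connected, the $h_i$ can be multiplied by constants so as to fit together into a holonomy-invariant transverse metric $h$ on $\tilde M$. Each $\gamma\in\Gamma=\pi_1(M)$ satisfies $\gamma^*h=\lambda(\gamma)^2h$ for some constant $\lambda(\gamma)>0$. Call a function $u$ on $\tilde M$ \emph{homogeneous} if $u\circ\gamma=\lambda(\gamma)u$ for all $\gamma\in\Gamma$.

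Write $h=s^2g$. The function $s$ is smooth, positive and homogeneous, so $u/s$ is a function on the compact manifold $M$ whenever $u$ is homogeneous. Since holonomy preserves $h$, a leaf path $c$ from $x$ to $y$ satisfies
\begin{equation}\label{ratio}
\|\hol_c\|=s(x)/s(y).
\end{equation}
If $u$ is smooth, positive, homogeneous and basic, then $h/u^2$ descends to a holonomy-invariant transverse metric on $M$. Our task is to find such a function.

Choose a Riemannian metric $k$ on $M$ which induces $g$ on $\NN:=T\F^\perp\simeq N\F$. The differential of $\log s$ descends to $M$. Multiplying $k$ and $g$ by a large constant, and rescaling $s$ accordingly, we may assume that its $k$-norm is at most $1$.

From now on, lengths, geodesics and the distance $d$ on $\tilde M$ refer to the metric $s^2k$. Each $\gamma\in\Gamma$ multiplies $d$ by $\lambda(\gamma)$, and we have the following properties.

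\begin{enumerate}
\item[(a)] \emph{The function $s$ is $1$-Lipschitz.} This is the normalization just made.
\item[(b)] \emph{A closed ball of centre $x$ and radius less than $s(x)$ is compact.} Indeed, by (a), a path from $x$ of length at most $r<s(x)$ has $k$-length at most $r/(s(x)-r)$, and $k$ is complete. Hence $\exp_xv$ is defined for $|v|<s(x)$, and every $y$ with $d(x,y)<s(x)$ is joined to $x$ by a minimizing geodesic.
\item[(c)] \emph{A geodesic orthogonal to the leaves at one point is orthogonal to them everywhere, and projects to a geodesic of each local quotient.} Indeed, $s^2k$ equals $h$ on $\NN$, so the local projections are Riemannian submersions, for which this is a textbook fact (see \cite{Rei} or \cite[2.109]{GHL}).
\end{enumerate}

\subsection{Distance functions along the leaves}

\begin{lemma}\label{Envelope}
Let $\psi:\tilde M\to[0,\infty]$ be basic and not identically $\infty$. The $1$-Lipschitz function
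\[
\Phi(x)=\inf_{y\in\tilde M}\big(d(x,y)+\psi(y)\big)
\]
is locally constant along the leaves in the open set $\{\Phi<s\}$. In particular, this holds for the distance to a non-empty saturated set.
\end{lemma}

\begin{proof}
Replacing $\psi$ by its lower semicontinuous envelope does not change $\Phi$. The envelope is basic, because its sublevel sets $\bigcap_{b>a}\overline{\{\psi<b\}}$ are saturated. So assume that $\psi$ is lower semicontinuous.

Let $\Phi(x)<s(x)$. By (b), the infimum is attained at some point $y$, joined to $x$ by a minimizing geodesic. We claim that every smooth leaf path $c$ with $c(0)=x$ satisfies
\[
\Phi(c(t))\le\Phi(x)+o(|t|).
\]
If $y=x$, then $\Phi(c(t))\le\psi(c(t))=\psi(x)=\Phi(x)$. Otherwise, since $\psi$ is basic, $y$ minimizes $d(x,\cdot)$ on $L_y$. The geodesic is therefore orthogonal to $L_y$, and by (c) also to $L_x$. The first variation formula gives $d(c(t),y)\le d(x,y)+o(|t|)$, which proves the claim.

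Thus, along a smooth leaf path in $\{\Phi<s\}$, the Lipschitz function $\Phi$ has derivative zero wherever it has a derivative. It is therefore constant. For the last assertion, take $\psi=0$ on the saturated set and $\psi=\infty$ elsewhere.
\end{proof}

\section{The invariant transverse metric}\label{SectScale}

\subsection{From one leaf to the whole manifold}

\begin{proposition}\label{Lipschitz}
If $s$ is bounded above on one leaf, then there is a continuous, positive, homogeneous and basic function $\rho$ on $\tilde M$.
\end{proposition}

\begin{proof}
The function $\tau(y)=\sup_{L_y}s$ is basic and homogeneous, and the set $E=\{\tau<\infty\}$ is non-empty, saturated and $\Gamma$-invariant. For $0\le\epsilon\le1$, put
\[
\rho_\epsilon(x)=\inf_{y\in E}\big(d(x,y)+\epsilon\,\tau(y)\big).
\]
These functions are continuous and homogeneous, and they decrease to $\rho_0=d(\cdot,E)$ as $\epsilon$ decreases to $0$. By Dini's theorem, $\rho_\epsilon/s\to\rho_0/s$ uniformly on $M$. Fix $\epsilon>0$ such that $\rho:=\rho_\epsilon$ satisfies the second of the inequalities
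\begin{equation}\label{key}
\epsilon s\le\rho<\rho_0+s/2 .
\end{equation}
The first one holds because $d(x,y)+\tau(y)\ge d(x,y)+s(y)\ge s(x)$ by (a).

Consider the closed set $W=\{2\rho_0\le\rho\}$. By \eqref{key}, it is contained in the open set $\{\rho<s\}$. There, both $\rho$ and $\rho_0\le\rho$ are locally constant along the leaves, by Lemma~\ref{Envelope}. So $W$ meets each leaf in an open and closed subset. Hence $W$ is saturated, and $\rho$ is constant on each of its leaves. Since $s\le\rho/\epsilon$, these leaves lie in $E$. On the other hand, $\rho_0=0<\rho$ on $E$. Therefore
\[
E\subset\{2\rho_0<\rho\}\subset W\subset E .
\]
Thus $E=W$ is open, closed and non-empty. So $W=\tilde M$, and $\rho$ is basic.
\end{proof}

\subsection{Smoothing}

\begin{proposition}\label{Smooth}
If there is a continuous, positive, homogeneous and basic function $\rho$ on $\tilde M$, then there is a smooth one. In particular, $\F$ is Riemannian.
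\end{proposition}

\begin{proof}
Call \emph{box} a foliated chart $U\subset\tilde M$ whose local quotient $p:U\to T$, with the metric induced by $h$, is a strongly convex ball. Then $(z,y)\mapsto\exp_z^{-1}y$ is smooth on $T\times T$, and its norm is the distance $d_T(z,y)$. The boxes cover $\tilde M$ and are permuted by $\Gamma$. By cocompactness, there is $\delta\in(0,1/2)$ such that every ball $B(x,2\delta s(x))$ lies in a box. Multiplying $\rho$ by a constant, we may assume that $\rho\le\delta s/4$.

Choose a smooth function $\chi:\R\to[0,1]$ with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$. With $dv$ the Lebesgue measure of $(\NN_x,h)$, set
\[
u(x)=\int_{v\in\NN_x,\ |v|<\delta s(x)}
\chi\!\left(\frac{|v|^2}{\rho(\exp_xv)^2}\right)\rho(\exp_xv)^{1-q}\,dv .
\]
This function is positive and homogeneous. By (a) we have $\rho(\exp_xv)\le\delta s(x)/2$, so the integrand vanishes for $|v|\ge\delta s(x)/2$.

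Fix $x_0$ and a box containing $B(x_0,2\delta s(x_0))$, and write $\rho=\bar\rho\circ p$ in this box. Let $x$ be close to $x_0$, and let $z=p(x)$. By (c), $p(\exp_xv)=\exp_z(p_*v)$, where $p_*:\NN_x\to T_zT$ is an isometry. The change of variable $y=\exp_z(p_*v)$ gives
\[
u(x)=\int_\Omega\chi\!\left(\frac{d_T(z,y)^2}{\bar\rho(y)^2}\right)\bar\rho(y)^{1-q}\,J(z,y)\,d\mathrm{vol}_T(y).
\]
Here $J(z,\cdot)$ is the Jacobian of $\exp_z^{-1}$, and $\Omega$ is any domain lying between the balls of centre $z$ and radii $\delta s(x)/2$ and $\delta s(x)$. For all $x$ near $x_0$, we can take for $\Omega$ the compact ball of centre $p(x_0)$ and radius $3\delta s(x_0)/4$. The right-hand side then depends only on $z$. It does so smoothly, because $d_T^2$ and $J$ are smooth and $\bar\rho$ is evaluated only at $y$. Hence $u$ is smooth and basic.
\end{proof}

\section{Proof of Theorem~\ref{Main}}\label{SectProofs}

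By Propositions~\ref{Lipschitz} and~\ref{Smooth}, it suffices to find a leaf on which $s$ is bounded above, in the equicontinuous case and in the non-flat case.

\subsection{The equicontinuous case}

Suppose that $\F$ is equicontinuous on a non-empty closed saturated set $X\subset M$, with preimage $\tilde X$. By \eqref{ratio}, the basic homogeneous function $\sigma(x)=\inf_{L_x}s$ is positive on $\tilde X$.

Let $L\subset\tilde X$ be a leaf, and let $3a>0$ be the value of $\sigma$ on $L$. On the closed neighbourhood $V=\{d(\cdot,L)\le a\}$ of $L$, property (a) gives $s\ge2a>d(\cdot,L)$. By Lemma~\ref{Envelope}, $V$ meets each leaf in an open and closed subset. So $V$ is saturated, and $\sigma\ge2a$ on $V$.

It follows that $s/\sigma$, seen as a function on $M$, is bounded near each point of $X$. Since $X$ is compact, $s\le C\sigma$ on $\tilde X$ for some constant $C$. Hence $s$ is bounded above on every leaf of $\tilde X$. This proves (1).

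\subsection{The non-flat case}\label{NonFlat}

Let $|R|$ be the $h$-norm of the curvature tensor of the local quotients. It is a continuous basic function on $\tilde M$, and $|R|\circ\gamma=\lambda(\gamma)^{-2}|R|$. Hence $s^2|R|$ descends to $M$, and is bounded by a constant $C$. If the structure is not flat, choose $x$ with $|R|(x)>0$. Then $s^2\le C/|R|(x)$ on $L_x$. This proves (2). \qed

\section{Locally metric connections and closed non-exact Weyl structures}\label{SectWeyl}

\subsection{Proof of Theorem~\ref{LocMetric}}\label{Decomposition}

On $\tilde M$, the connection preserves a transverse metric $h$. This metric is holonomy-invariant, and the connection comes from the Levi-Civita connections of the local quotients. Split the normal bundle orthogonally into parallel subbundles
\[
\NN_0\oplus\NN_1\oplus\dots\oplus\NN_m,
\]
where $\NN_0$ is the flat factor and the other summands are irreducible and non-flat. We may assume $m\ge1$, since otherwise $\F^0$ has a single leaf.

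By the local de Rham theorem, each local quotient is locally a Riemannian product along this splitting. The Ambrose--Singer theorem then shows that the holonomy algebra is a direct sum of $m$ ideals, the $i$-th of which acts non-trivially on $\NN_i$ only (compare \cite[Chapter~IV, \S5]{KN}). So $\NN_1,\dots,\NN_m$ are pairwise non-isomorphic holonomy modules, and $\Gamma$ permutes them. A normal subgroup $\Gamma'$ of finite index preserves each of them. It acts on each by similarities, because a parallel metric on an irreducible bundle is unique up to a constant.

On the compact manifold $\tilde M/\Gamma'$, let $\F_i$ be the foliation tangent to the preimage of $\NN_i^\perp$, for $1\le i\le m$. The metric $h|_{\NN_i}$ gives it a non-flat transverse similarity structure. By Theorem~\ref{Main}, it has a holonomy-invariant transverse metric $g_i$. The sum $g_1+\dots+g_m$ is a holonomy-invariant transverse metric for $\F^0=\bigcap_i\F_i$, and its average under $\Gamma/\Gamma'$ descends to $M$. \qed

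\subsection{Proof of Theorem~\ref{Weyl}}

As in \cite{FZ}, we use the following form of de Rham's theorem \cite[Theorem~1]{PR}. \emph{If a simply connected Riemannian manifold has two complementary, orthogonal, totally geodesic foliations, and the leaves of one of them are complete, then it is a Riemannian product whose factors define these foliations.}

Suppose that $(\tilde M,h)$ is neither flat nor irreducible. Split $T\tilde M$ as in Section~\ref{Decomposition}, applied to the foliation by points. Then $m\ge1$ and $\NN_1^\perp\ne0$. After passing to a finite cover of $M$, we may assume that $\Gamma$ preserves $\NN_1$; it still contains an element $\gamma$ of ratio $\lambda<1$.

The foliation tangent to $\NN_1^\perp$ has a non-flat transverse similarity structure. Section~\ref{NonFlat} and Propositions~\ref{Lipschitz} and~\ref{Smooth} give a smooth positive homogeneous function $u$ which is constant on its leaves. The metric $h/u^2$ descends to $M$, so the leaves are complete for $h/u^2$, and hence for $h$. Therefore $\tilde M=L\times N$, where $L$ is complete and $N$, being tangent to $\NN_1$, is irreducible and non-flat.

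Since $\gamma$ preserves both foliations, it is a pair $(\gamma_1,\gamma_2)$ of similarities of ratio $\lambda$. As $L$ is complete, every orbit of the contraction $\gamma_1$ converges to its fixed point. The curvature of $L$ thus satisfies
\[
|R^L|(x)=\lambda^{2j}\,|R^L|(\gamma_1^jx)\longrightarrow0\qquad(j\to\infty).
\]
So $L$ is flat, complete and simply connected, that is, $L=\R^n$. Finally, $N$ is incomplete, for otherwise $\gamma_2$, and hence the deck transformation $\gamma$, would have a fixed point. \qed

\begin{thebibliography}{99}

\bibitem{BM} F. Belgun, A. Moroianu, {\sl On the irreducibility of locally metric connections}. J. reine angew. Math. {\bf 714}, 123--150 (2016).

\bibitem{FZ} B. Flamencourt, A. Zeghib, {\sl On foliations admitting a transverse similarity structure}. arXiv:2501.04814 (2025).

\bibitem{GHL} S. Gallot, D. Hulin, J. Lafontaine, {\it Riemannian geometry}. Third edition, Universitext, Springer, Berlin (2004).

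\bibitem{GH} W.H. Gottschalk, G.A. Hedlund, {\it Topological dynamics}. Amer. Math. Soc. Colloq. Publ. {\bf 36} (1955).

\bibitem{GW} R.E. Greene, H. Wu, {\sl On the subharmonicity and plurisubharmonicity of geodesically convex functions}. Indiana Univ. Math. J. {\bf 22}, 641--653 (1973).

\bibitem{KN} S. Kobayashi, K. Nomizu, {\it Foundations of differential geometry}, Vol.~I. Interscience, New York (1963).

\bibitem{Kou} M. Kourganoff, {\sl Similarity structures and de Rham decomposition}. Math. Ann. {\bf 373}, 1075--1101 (2019).

\bibitem{MN15} V. Matveev, Y. Nikolayevsky, {\sl A counterexample to Belgun--Moroianu conjecture}. C. R. Math. Acad. Sci. Paris {\bf 353}, 455--457 (2015).

\bibitem{MN17} V. Matveev, Y. Nikolayevsky, {\sl Locally conformally Berwald manifolds and compact quotients of reducible manifolds by homotheties}. Ann. Inst. Fourier {\bf 67} (2), 843--862 (2017).

\bibitem{McS} E.J. McShane, {\sl Extension of range of functions}. Bull. Amer. Math. Soc. {\bf 40}, 837--842 (1934).

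\bibitem{Mol} P. Molino, {\it Riemannian foliations}. Progress in Mathematics {\bf 73}, Birkh\"auser, Boston (1988).

\bibitem{PR} R. Ponge, H. Reckziegel, {\sl Twisted products in pseudo-Riemannian geometry}. Geom. Dedicata {\bf 48} (1), 15--25 (1993).

\bibitem{Rei} B.L. Reinhart, {\sl Foliated manifolds with bundle-like metrics}. Ann. of Math. {\bf 69}, 119--132 (1959).

\bibitem{Tar1} C. Tarquini, {\sl Feuilletages conformes}. Ann. Inst. Fourier {\bf 54} (2), 453--480 (2004).

\bibitem{Tar2} C. Tarquini, {\sl Feuilletages de type fini compact}. C. R. Math. Acad. Sci. Paris {\bf 339} (3), 209--214 (2004).

\bibitem{Wol} R.A. Wolak, {\sl Some remarks on equicontinuous foliations}. Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math. {\bf 41}, 13--21 (1999).

\bibitem{Zhu} N.I. Zhukova, {\sl Weil foliations}. Nelin. Dinam. {\bf 6} (1), 219--231 (2010).

\end{thebibliography}

\end{document}
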